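# The geometric mean quantization error of an arbitrary measure, up to a factor of nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesseböhmer and Niemann expressed the geometric-mean quantization dimensions of a compactly supported Frostman measure on $\mathbb R^d$ through a mass-threshold stopping rule. We replace the mass by a truncated logarithmic potential. The resulting formula determines the quantization error itself, for every $N\ge2$, within a factor of 9. It holds for every probability measure with a logarithmic moment on every separable metric space. We also find the optimal uniform mass hypothesis for the original dimension formula. As applications, we obtain the exact order of the error for all self-affine measures on Bedford–McMullen sponges, and a finite upper quantization coefficient for all non-atomic self-similar measures. Neither application needs a separation condition.

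## 1. Introduction

Let $\nu$ be a Borel probability measure on a separable metric space $(X,d)$. Throughout we assume $\int\ln^+d(x,o)\,d\nu(x)<\infty$ for some $o\in X$; without this the error below is infinite or undefined. Balls are closed, and $\log=\log_2$. The geometric mean quantization error is
$$e_N=e_N(\nu)=\inf_{1\le\#A\le N}\exp\int\ln d(x,A)\,d\nu(x).$$
The quantization dimensions $\underline D_0,\overline D_0\in[0,\infty]$ are the lower and upper limits of $\ln N/\ln(1/e_N)$, with the convention $1/\infty=0$.

### 1.1 Previous results

Let $\nu$ be carried by $[0,1)^d$, with the maximum norm. Let $\mathcal D_k$ be the dyadic cubes of generation $k$, and let $Q_k(x)\in\mathcal D_k$ contain $x$. For $0<t<1$ put
$$\tau_t(x)=\min\{k:\nu(Q_k(x))<t\},\qquad \mathcal L(t)=\int\tau_t\,d\nu=\sum_{k\ge0}\ \sum_{Q\in\mathcal D_k,\ \nu(Q)\ge t}\nu(Q).$$
Let $\underline\Delta,\overline\Delta$ be the lower and upper limits of $\log(1/t)/\mathcal L(t)$ as $t\downarrow0$, and let $\omega(k)=\max_{Q\in\mathcal D_k}\nu(Q)$.

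The best general result I know is the main theorem of Kesseböhmer and Niemann [KN, Theorem 2.1]. It says that the Frostman condition, $\omega(k)=O(2^{-\alpha k})$ for some $\alpha>0$, implies
$$\underline D_0=\underline\Delta,\qquad\overline D_0=\overline\Delta.\tag{KN}$$
This refines Zhu's bounds in terms of local dimensions [Z1, Theorem 2.1]. An example in [KN], in which all errors vanish, shows that absence of atoms does not suffice.

As [KN] points out, a dimension formula does not give the order of $e_N$. The stronger statement $e_N\asymp N^{-1/s}$ has been proved for particular classes. These include absolutely continuous measures under regularity assumptions [GL], and self-similar and Markov-type measures under separation and further assumptions [GL, Z2]. Zhu and Zou [ZZ, Theorem 1.1] proved it for self-affine measures on planar Bedford–McMullen carpets in which no two first-level rectangles touch.

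### 1.2 New results

Return to a general space $X$. For $a\in X$ and $r>0$ put
$$P(a,r)=\int\ln^+\frac r{d(x,a)}\,d\nu(x)=\int_0^r\nu(B(a,v))\,\frac{dv}v\in[0,\infty].$$
Call $(a,r)$ *$t$-heavy* if $P(a,r)\ge t$. For $t>0$ define
$$\rho_t(x)=\inf_{(a,r)\ t\text{-heavy}}\max\{r,d(x,a)\},\qquad\Lambda(t)=\int\ln\frac1{\rho_t}\,d\nu .$$
Thus $\rho_t(x)$ is the infimum of the radii of $t$-heavy balls containing $x$. The function $\rho_t$ is finite and 1-Lipschitz. Hence $\Lambda(t)\in(-\infty,\infty]$ is well defined, and it is non-increasing in $t$.

**Theorem 1.** *Put $E_N=\sup_{t>0}\exp(-\Lambda(t)-Nt)$. Then, for every $N\ge2$,*
$$E_N\le e_N\le9E_N .$$

The left inequality is an equality for the uniform distribution on $[0,1]$. There $\rho_t=t/2$ on $[0,1]$ for $t\le1$, so $E_N\ge1/(2\mathrm eN)$, and the midpoint codebook attains this value. I do not claim that 9 is optimal.

**Corollary 2.** *With no further assumption on $\nu$:*

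*(a) The dimensions are given by*
$$\underline D_0=\liminf_{t\downarrow0}\frac{\ln(1/t)}{\Lambda(t)},\qquad\overline D_0=\limsup_{t\downarrow0}\frac{\ln(1/t)}{\Lambda(t)}.$$

*(b) Let $0<s<\infty$. Then $\limsup N^{1/s}e_N<\infty$ if and only if $\Lambda(t)-s^{-1}\ln(1/t)$ is bounded below on $(0,1]$. Likewise, $\liminf N^{1/s}e_N>0$ if and only if it is bounded above on $(0,1]$.*

On the unit cube, $\Lambda$ is again the mean depth of an adaptive algorithm. Refine $Q\in\mathcal D_k$ when it meets a $t$-heavy ball of radius $2^{-k}$. Then $Q_k(x)$ is refined if $\rho_t(x)<2^{-k}$, and only if $\rho_t(x)\le2^{1-k}$. So the mean depth is $\Lambda(t)/\ln2+O(1)$ for $t\le1$.

The next three results describe what the original rule can achieve. In them $\nu$ is carried by $[0,1)^d$.

**Theorem 3.** *(a) If $p>1$ and $\omega(k)=O(k^{-p})$, then*
$$(1-1/p)\,\underline\Delta\le\underline D_0\le\underline\Delta,\qquad(1-1/p)\,\overline\Delta\le\overline D_0\le\overline\Delta .$$

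*(b) For every $p>1$ the constant $1-1/p$ is optimal in both places, even among absolutely continuous measures on the line.*

*(c) Let $\phi:\mathbb N\to(0,\infty)$ be non-increasing, with $\phi(k)^{1/k}\to1$. Then (KN) holds for all $\nu$ with $\omega=O(\phi)$ if and only if $\phi(k)=O(k^{-p})$ for every $p$.*

Even under the Frostman condition, $\mathcal L$ does not determine the order of the error.

**Proposition 4.** *There are Frostman measures $\nu,\nu'$ on $[0,1)$ with the same function $\mathcal L$, and a constant $c>0$, such that $e_N(\nu)\ge c\sqrt N\,e_N(\nu')$ for infinitely many $N$.*

It does determine the order when $\nu$ is *uniformly perfect*, meaning that for some $C,\alpha>0$,
$$\nu(B(x,\lambda r))\le C\lambda^\alpha\,\nu(B(x,r))\qquad(x\in\mathbb R^d,\ 0<\lambda\le 1,\ 0<r\le1).\tag{UP}$$

**Theorem 5.** *Under (UP), $e_N\asymp2^{-\mathcal L(1/N)}$.*

For the first application, fix integers $2\le m_1\le\dots\le m_d$. Let $\xi_1,\xi_2,\dots$ be i.i.d. non-constant random elements of $\prod_{l}\{0,\dots,m_l-1\}$. The law $\nu$ of $\big(\sum_i\xi_{i,l}m_l^{-i}\big)_{l\le d}$ is a self-affine measure on a Bedford–McMullen sponge. Let $H_l$ be the base-2 entropy of the first $l$ coordinates of $\xi_1$, with $H_0=0$.

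**Theorem 6.** *Every such measure satisfies $e_N\asymp N^{-1/s}$, where $s=\sum_{l=1}^d(H_l-H_{l-1})/\log m_l$.*

This removes both the separation condition and the restriction to the plane from [ZZ]. The number $s$ is the Kenyon–Peres dimension of $\nu$ [KP].

**Theorem 7.** *Let $\nu$ be a non-atomic self-similar measure on $\mathbb R^d$, generated by finitely many contracting similarities with arbitrary overlaps. Let $s$ be its Hausdorff dimension. Then $e_N=O(N^{-1/s})$.*

### 1.3 Sources of the ideas

The proof of Theorem 1 adapts techniques from approximation algorithms for facility location. The heavy balls and the greedy selection are logarithmic versions of those of Mettu and Plaxton [MP]. Estimating the optimal cost by such radii is due to Bădoiu, Czumaj, Indyk and Sohler [BCIS], and the Lagrangian use of the Mettu–Plaxton algorithm to Archer, Rajagopalan and Shmoys [ARS]. The random interpolation of two codebooks is the bi-point rounding of Jain and Vazirani [JV]. With logarithmic cost, each of the two constructions loses only an additive $\ln3$, and the number of points need not change.

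The upper bound in Lemma 11 is the counting argument of [KN]. The subadditivity in Section 6 is modelled on Peres and Solomyak [PS].

## 2. Proof of Theorem 1 and Corollary 2

Write
$$b(A)=\int\ln\frac1{d(x,A)}\,d\nu(x),\qquad b_N=\sup_{1\le\#A\le N}b(A)=\ln\frac1{e_N}.$$

**Lemma 8.** *For every $a\in X$ and $t>0$,*
$$\int\ln^+\frac{\rho_t(x)}{d(x,a)}\,d\nu(x)\le t,\tag{1}$$
*where the integrand is read as $0$ when $\rho_t(x)\le d(x,a)$. Consequently*
$$b_N\le\Lambda(t)+Nt\qquad(N\ge1,\ t>0).\tag{2}$$

*Proof.* Let $r_0=\inf\{r>0:P(a,r)\ge t\}$, which is finite. Then $\rho_t(x)\le\max\{r_0,d(x,a)\}$. If $r_0=0$, the integrand in (1) vanishes. Otherwise it is at most $\ln^+(r_0/d(x,a))$, and monotone convergence gives $P(a,r_0)=\lim_{r\uparrow r_0}P(a,r)\le t$. This proves (1). For (2), integrate
$$\ln\frac1{d(x,A)}\le\ln\frac1{\rho_t(x)}+\sum_{a\in A}\ln^+\frac{\rho_t(x)}{d(x,a)}.\qquad\square$$

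Put $U=\sup_aP(a,1)$, and note that
$$b(\{o,a\})\ge P(a,1)-\int\ln^+d(x,o)\,d\nu(x).$$
If $U=\infty$, then $e_N=0$ for $N\ge2$, and $\Lambda\equiv\infty$ by (2). Theorem 1 and Corollary 2 are then immediate. In the rest of this section we assume $U<\infty$. Then $\nu$ has no atoms and $-\infty<b_N\le NU$.

**Lemma 9.** *For every $t>0$, $\ \Lambda(t)\le\ln3+\sup_{n\ge1}(b_n-tn)$.*

*Proof.* Let $F$ be a finite non-empty family of $t$-heavy pairs, and put
$$\rho_F(x)=\min_{(a,r)\in F}\max\{r,d(x,a)\}.$$
Go through $F$ in order of non-decreasing radius. Accept $(a,r)$ if $d(a,a')>2r$ for every previously accepted centre $a'$. Let $(a_i,r_i)$ be the accepted pairs and $A$ their set of centres. For $i\ne j$ we have $d(a_i,a_j)>2\max\{r_i,r_j\}$, so the balls $B_i=B(a_i,r_i)$ are disjoint.

For each $(a,r)\in F$ there is $j$ with $r_j\le r$ and $d(a,a_j)\le2r$. Apply this to a pair attaining $\rho_F(x)$. We get, for every $x$, an index $j$ with
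$$r_j\le\rho_F(x),\qquad d(x,a_j)\le3\rho_F(x).\tag{3}$$

If $x\in B_i$, then $r_i\le3\rho_F(x)$. For $i=j$ this follows from (3). For $i\ne j$ it follows from $2r_i<d(a_i,a_j)\le r_i+3\rho_F(x)$.

We claim that, for every $x\notin A$,
$$\ln\frac1{\rho_F(x)}+\sum_i\ln^+\frac{r_i}{d(x,a_i)}\le\ln3+\ln\frac1{d(x,A)}.$$
If $x$ lies in no $B_i$, the sum vanishes and (3) gives the claim. If $x\in B_i$, the left side equals $\ln(r_i/\rho_F(x))+\ln(1/d(x,a_i))$, and the claim follows from $r_i\le3\rho_F(x)$.

Every accepted pair is heavy, so integration gives
$$\int\ln\frac1{\rho_F}\,d\nu\le\ln3+b(A)-t\,\#A\le\ln3+\sup_n(b_n-tn).$$

Finally, the heavy pairs form a subset of the separable metric space $X\times(0,\infty)$. Let $F_n$ consist of the first $n$ terms of a dense sequence in this subset. Then $\rho_{F_n}\downarrow\rho_t$ pointwise and $\ln\rho_{F_1}$ is integrable. Monotone convergence completes the proof. $\square$

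**Lemma 10.** *If $1\le m<N<n$ and $\theta=(N-m)/(n-m)$, then*
$$(1-\theta)b_m+\theta b_n\le b_N+\ln3.$$

*Proof.* Take codebooks $A=\{a_1,\dots,a_m\}$ and $A'=\{a_1',\dots,a_n'\}$, with repetitions allowed. Choose $J\subset\{1,\dots,n\}$ with $\#J=m$ that contains, for each $i$, the index of a point of $A'$ nearest to $a_i$.

Build a random codebook $Z$ as follows. With probability $1-\theta$ start from $A$, and otherwise start from $\{a_j':j\in J\}$. Then add the points $a'_j$ indexed by a uniformly random $(N-m)$-element subset of the complement of $J$. We have $\#Z\le N$. Each point of $A$ belongs to $Z$ with probability at least $1-\theta$, and each point of $A'$ with probability at least $\theta$.

Fix $x\notin A\cup A'$, and put $u=d(x,A)$ and $v=d(x,A')$. If $a_i$ is nearest to $x$, then $d(a_i,A')\le u+v$. By the choice of $J$, every outcome satisfies
$$d(x,Z)\le2u+v\le3\max\{u,v\}.$$
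If $u\le v$, it follows that $\mathbb E\ln d(x,Z)\le(1-\theta)\ln u+\theta\ln(3v)$. If $v<u$, it follows that $\mathbb E\ln d(x,Z)\le\theta\ln v+(1-\theta)\ln(3u)$. In both cases
$$\mathbb E\ln d(x,Z)\le(1-\theta)\ln u+\theta\ln v+\ln3.$$
Integrating gives $b_N\ge\mathbb E\,b(Z)\ge(1-\theta)b(A)+\theta b(A')-\ln3$. Take suprema over $A$ and $A'$. $\square$

**Proof of Theorem 1.** The inequality $E_N\le e_N$ is (2). For the other one, fix $N\ge2$ and put
$$t_N=\min_{1\le m<N}\frac{b_N+\ln3-b_m}{N-m}>0 .$$
Then
$$b_n\le b_N+\ln3+t_N(n-N)\qquad(n\ge1).$$
For $n\le N$ this follows from the definition of $t_N$. For $n>N$ it is Lemma 10, applied with an $m$ attaining the minimum. Lemma 9, and the choice $m=1$ in the minimum, now give
$$\Lambda(t_N)+Nt_N\le b_N+\ln9,\qquad0<t_N\le\frac{b_N-b_1+\ln3}{N-1}.\tag{4}$$
The first inequality implies $e_N\le9E_N$. $\square$

Below we use a standard sampling fact. If $g$ is monotone, $s_N\downarrow0$ and $\ln s_{N+1}/\ln s_N\to1$, then the lower and upper limits of $g(t)/\ln(1/t)$ can be computed along $(s_N)$.

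**Proof of Corollary 2.** (a) Taking codebooks from a dense sequence in $X$ shows that $b_N\to\infty$. By (2),
$$b_N\le\Lambda(1/N)+1.\tag{5}$$
So $\Lambda(t)\to\infty$ as $t\downarrow0$, and the lower and upper limits of $b_N/\ln N$ are at most those of $\Lambda(t)/\ln(1/t)$.

Conversely, fix $0<c<\infty$ and put $s_N=(\ln N)^2/N$. If $N$ is large and $b_N\le c\ln N$, then (4) gives $t_N\le s_N$, and hence
$$\Lambda(s_N)\le\Lambda(t_N)\le c\ln N+\ln9.$$
Also $\ln(1/s_N)\sim\ln N$. Using this for infinitely many $N$ gives the reverse inequality between the lower limits. Using it for all large $N$ gives the one between the upper limits. Take reciprocals.

(b) The function $y\mapsto y-s^{-1}\ln y$ is bounded below on $(0,\infty)$. So there is $C_s$ with
$$s^{-1}\ln n\le s^{-1}\ln(1/t)+nt+C_s\qquad(n\ge1,\ t>0).\tag{6}$$

If $b_N\ge s^{-1}\ln N-O(1)$, then (5) and monotonicity give $\Lambda(t)\ge s^{-1}\ln(1/t)-O(1)$ on $(0,1]$. Conversely, assume this bound on $\Lambda$. When $t_N\le1$, (4) and (6) give $b_N\ge s^{-1}\ln N-O(1)$. When $t_N>1$, (4) even gives $b_N\ge N-O(1)$.

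If $\Lambda(t)\le s^{-1}\ln(1/t)+O(1)$ on $(0,1]$, then (5) gives $b_N\le s^{-1}\ln N+O(1)$. The converse follows from Lemma 9 and (6). $\square$

## 3. The range of the mass-threshold formula

For Theorem 6 we need slightly more general cells than dyadic cubes. A *grid* is a nested sequence of partitions $\mathcal D_k$ of $[0,1)^d$ into half-open boxes, called cells. We require that $\mathcal D_0=\{[0,1)^d\}$ and that, for some $\kappa\ge1$, all side lengths in $\mathcal D_k$ lie in $[2^{-k}/\kappa,2^{-k}]$. Cells of different generations are regarded as distinct. Define $Q_k(x)$, $\tau_t$, $\mathcal L$ and $\omega$ as before.

Two cells of $\mathcal D_k$ are *neighbours* if their distance is at most $2^{1-k}$. By comparing volumes, a cell has at most $K=(7\kappa)^d$ neighbours, itself included. If a ball of radius $2^{-k}$ meets $Q\in\mathcal D_k$, then every cell of $\mathcal D_k$ that it meets is a neighbour of $Q$.

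We will repeatedly use
$$\log(1/y)\le\sum_{k\ge0}\mathbf 1\{y<2^{-k}\}\qquad(y\ge0).\tag{7}$$

**Lemma 11.** *For any grid with $\omega(k)\to0$, any $N\ge2$ and any $0<u<1$,*
$$\mathcal L(1/N)-1\le\log(1/e_N)\le\mathcal L(u)+KN\sum_{k\ge0}\min\{u,\omega(k)\}.$$

*Proof.* The cells of mass at least $1/N$ form a finite tree. Its leaves are disjoint, so there are at most $N$ of them. Let $A$ consist of one point from each leaf. Every cell of the tree meets $A$, so $d(x,A)\le2^{1-\tau_{1/N}(x)}$. This gives the left inequality.

For the right one, let $\#A\le N$ and apply (7) to $y=d(x,A)$. The set $\{d(\cdot,A)<2^{-k}\}$ meets at most $KN$ cells of $\mathcal D_k$. Summed over $k$, those of mass at least $u$ contribute at most $\mathcal L(u)$. Each of the others has mass at most $\min\{u,\omega(k)\}$. $\square$

**Proof of Theorem 3(a).** Splitting the sum at $k=u^{-1/p}$ gives $\sum_k\min\{u,\omega(k)\}=O(u^{1-1/p})$. Lemma 11 therefore yields
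$$\mathcal L(1/N)-1\le\log(1/e_N)\le\mathcal L\big(N^{-p/(p-1)}\big)+O(1).$$
Divide by $\log N$, take lower and upper limits, and take reciprocals. $\square$

### A family of examples

Fix $p>1$, an integer $c\ge1$ and an infinite set $J\subset\mathbb N=\{1,2,\dots\}$. For $j\ge1$ put
$$q_j=\lfloor(p-1)j\rfloor,\quad h_j=q_j+2j+1,\quad k_j=h_j+c2^j,\quad u_j=2^{-j-q_j}\le2^{1-pj}.$$
Choose an integer $C_0=C_0(p,c)$ with $2k_j\le C_02^j$ for all $j\ge1$. For $j\in J$, let $g_j$ be the difference between $j$ and its predecessor in $J\cup\{0\}$. Thus $g_j\le j$, and $\sum_{j\in J,\,j\le m}g_j=m$ for $m\in J$.

Put $I_j=[2^{-j-1},2^{-j})$ for $j\ge0$. For $j\in J$, choose $g_j2^{q_j}$ of the $2^{q_j+j}$ dyadic intervals of generation $h_j$ in $I_j$. Inside each of them choose one dyadic interval of generation $k_j$, called a *$j$-block*. Spread mass $u_j$ uniformly over each $j$-block.

The total mass in $I_j$ is then $g_j2^{-j}$, and $\sum_{j\in J}g_j2^{-j}\le\sum_{i\ge1}2^{-i}=1$. Spread any remaining mass uniformly over $I_0$. This defines an absolutely continuous probability measure $\nu$.

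*Masses.* Let $Q\in\mathcal D_k$. If $Q=[0,2^{-k})$ or $Q\subset I_0$, its mass is exponentially small in $k$. If $Q\subset I_j$ with $j\in J$, there are three cases.

- If $k\le h_j$, then $\nu(Q)\le j2^{-j}$. This is exponentially small in $k$, because $h_j\le(p+1)j+1$.
- If $h_j<k<2k_j$, then $\nu(Q)\le u_j$.
- If $k\ge2k_j$, then $\nu(Q)\le2^{k_j-k}\le2^{-k/2}$.

Hence, for some $C,\alpha>0$,
$$\omega(k)\le C2^{-\alpha k}+\sup\{2^{1-pj}:j\in J,\ C_02^j\ge k\}=O(k^{-p}).\tag{8}$$

*Mean depth.* Put $\ell=\log(1/t)$. On $I_0$ we have $\tau_t\le\ell+2$. On a $j$-block we have $\tau_t\le h_j$ if $u_j<t$, and $\tau_t\le k_j+\ell+1$ otherwise. The second case requires $j\le(\ell+1)/p$. Since $\sum_{j\in J} g_j2^{-j}h_j<\infty$,
$$\mathcal L(t)\le\ell+c\sum_{j\in J,\ j\le(\ell+1)/p}g_j+O(1)\le\Big(1+\frac cp\Big)\ell+O(1).$$

*Errors.* Let $m\in J$. Cut $I_0$ into $2^{q_m}$ equal intervals, and cut each $j$-block with $j\le m$ into $2^{q_m-q_j}$ equal intervals. Choose one point in each. This gives a codebook $A$ with $N_m=(m+1)2^{q_m}$ points.

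The function $\log(1/d(x,A))$ is at least $q_m+c2^j$ on these $j$-blocks, at least $q_m$ on $I_0$, and non-negative on $[0,1)$. Therefore
$$\log(1/e_{N_m})\ge cm+(1-o(1))q_m,\qquad\log N_m\sim q_m\sim(p-1)m.$$

Combining the estimates for the depth and the errors,
$$\underline D_0\le\frac{p-1}{p-1+c}<\frac p{p+c}\le\underline\Delta.\tag{9}$$

**Proof of Theorem 3(b).** Take $J=\mathbb N$. Then $\log N_{m+1}/\log N_m\to1$, so the first inequality in (9) also holds for $\overline D_0$. Both $\underline D_0/\underline\Delta$ and $\overline D_0/\overline\Delta$ are thus at most
$$\frac{p-1}p\cdot\frac{p+c}{p-1+c}.$$
Let $c\to\infty$. $\square$

**Proof of Theorem 3(c).** Sufficiency follows from (a) by letting $p\to\infty$.

If the condition on $\phi$ fails, there is $p>1$ with $\phi(k)\ge k^{-p}$ for infinitely many $k$. Take $c=1$ and
$$J=\{j\ge1:\phi(C_02^j)\ge(2C_02^j)^{-p}\}.$$
If $\phi(k)\ge k^{-p}$ and $C_02^j\le k<2C_02^j$, then $j\in J$ by monotonicity. So $J$ is infinite.

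For $j\in J$ and $k\le C_02^j$ we have $\phi(k)\ge(2C_0)^{-p}2^{-pj}$. Also $2^{-\alpha k}=O(\phi(k))$. By (8), the measure constructed above satisfies $\omega=O(\phi)$. By (9), it violates (KN).

For $d>1$, place the example on a segment parallel to a coordinate axis. Rescaling it into $[1/4,1/2)$ changes $\mathcal L$ by 2, so its support can also be put in the interior of the cube, as in [KN]. $\square$

**Proof of Proposition 4.** Call the positions in $\bigcup_{i\ge1}(4^i,2\cdot4^i]$ *forced*, and the other positive integers *free*. Under both measures, the binary digits at free positions are independent and fair. Under $\nu$, all forced digits are $0$. Under $\nu'$, all digits in $(4^i,2\cdot4^i]$ are the opposite of the digit at position $4^i$.

Let $f(k)$ count the free positions up to $k$. Each measure charges exactly $2^{f(k)}$ intervals of generation $k$, each with mass $2^{-f(k)}$. So the two functions $\mathcal L$ agree. The first third of each range $(2\cdot4^i,2\cdot4^{i+1}]$ is free. Hence $f(k)\ge k/3$, and both measures are Frostman.

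Let $n=4^i$ and $N=2^{f(n)-1}$. Under $\nu'$, almost every point lies within $2^{-2n}$ of the midpoint of one of the $N$ charged intervals of generation $n-1$. Thus $e_N(\nu')\le2^{-2n}$.

The measure $\nu$ is carried by $2N$ intervals of equal mass, separated by gaps longer than $2^{-n-1}$. Let $\#A\le N$. For $k\ge n+2$ it follows that $\nu\{d(\cdot,A)<2^{-k}\}\le1/2$. For $k\ge2n$ this mass is also at most
$$3N2^{-f(k)}\le3\cdot2^{-(k-2n)/3}.$$
By (7), $\log(1/e_N(\nu))\le3n/2+O(1)$. Hence $e_N(\nu)/e_N(\nu')\ge c2^{n/2}\ge c\sqrt N$ for a constant $c>0$. $\square$

## 4. Uniformly perfect measures

**Proof of Theorem 5.** We prove it for an arbitrary grid. Condition (UP) implies the Frostman condition. By Lemma 11 it suffices to show that $\log(1/e_N)\le\mathcal L(1/N)+O(1)$.

Let $n(u)$ be the number of cells, of all generations, with mass at least $u$. Choose an integer $L\ge1$ with $2^{\alpha L}\ge2CK^2$. We claim that
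$$n(u)\le2L/u.\tag{10}$$
These cells form a finite tree with at most $1/u$ leaves. So at most $L/u$ of them have no descendant in the tree $L$ generations below.

Suppose that $Q\in\mathcal D_k$ does have such a descendant, and pick $x$ in it. Then $\nu(B(x,2^{-k-L}))\ge u$, so (UP) gives $\nu(B(x,2^{-k}))\ge2K^2u$. Hence $Q$ has a neighbour of mass at least $2Ku$. It follows that $n(u)\le L/u+Kn(2Ku)$, that is,
$$u\,n(u)\le L+\tfrac12(2Ku)\,n(2Ku).$$
Since $n(u)=0$ for $u>1$, iteration proves (10).

Now put $u=1/N$ and $t=Cu/\alpha$. By (UP), $P(a,r)\le(C/\alpha)\nu(B(a,r))$ for $r\le1$. So if $\rho_t(x)<2^{-k}$, then $x$ lies in a ball of radius $2^{-k}$ and mass at least $u$. In that case $Q_k(x)$ has a neighbour of mass at least $u/K$.

By (10), at most $Kn(u/K)\le2LK^2/u$ cells have such a neighbour. Separate these cells according to whether their own mass is at least $u$. With (7) we obtain
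$$\frac{\Lambda(t)}{\ln2}\le\sum_{k\ge0}\nu\{\rho_t<2^{-k}\}\le\mathcal L(u)+2LK^2 .$$
Finally, (2) gives $b_N\le\Lambda(t)+C/\alpha$. $\square$

## 5. Bedford–McMullen sponges

**Proof of Theorem 6.** Delete every coordinate in which $\xi_1$ is almost surely constant. This changes neither $s$ nor $e_N$, because projecting a codebook onto the affine coordinate subspace carrying $\nu$ does not increase distances to that subspace. All coordinate marginals of $\nu$ are now non-atomic, so boundaries of boxes are null.

Put $n_l(k)=\lceil k/\log m_l\rceil$. Then $n_1(k)\ge\dots\ge n_d(k)$, and each $n_l$ has increments $0$ or $1$. Let $\mathcal D_k$ consist of the products of $m_l$-adic intervals of generation $n_l(k)$. This is a grid with $\kappa=m_d$.

For a digit $z$ of positive probability, let $\pi_l(z)$ be the probability that $\xi_1$ agrees with $z$ in the first $l$ coordinates, with $\pi_0=1$. Put
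$$y_l(z)=\log\big(\pi_{l-1}(z)/\pi_l(z)\big).$$
Then $0\le y_l\le Y$ for a constant $Y$, and $\mathbb E\,y_l(\xi_1)=H_l-H_{l-1}$. For the point $x$ with digits $(\xi_i)$, independence gives almost surely
$$S_k:=-\log\nu(Q_k(x))=\sum_{l=1}^d\ \sum_{i\le n_l(k)}y_l(\xi_i).\tag{11}$$
We use the right side to define $S_k$ for every sequence of digits of positive probability. The first coordinate is non-constant, so $\min y_1>0$. Hence there are $\alpha,\gamma>0$ with
$$S_{k+j}-S_k\ge\alpha j-\gamma,\qquad0\le S_{k+1}-S_k\le dY.\tag{12}$$

*Uniform perfectness.* It suffices to treat $\lambda\le1/4$. Given $r\le1$, choose $k\le k'$ with $r/4<2^{-k}\le r/2$ and $\lambda r\le2^{-k'}<2\lambda r$. The ball $B(x,\lambda r)$ meets at most $K$ cells of generation $k'$, and their ancestors of generation $k$ lie in $B(x,r)$. By (12),
$$\nu(B(x,\lambda r))\le K2^\gamma(8\lambda)^\alpha\nu(B(x,r)).$$
So Theorem 5, as proved for grids, applies. It remains to show that $s\,\mathcal L(1/N)=\log N+O(1)$.

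*The mean depth.* Let $\tau=\tau_{1/N}=\min\{k:S_k>\log N\}$. By (12), $\tau$ is bounded and $S_\tau=\log N+O(1)$. In general $n_l(\tau)$ is not a stopping time for $(\xi_i)$, so we need a substitute for Wald's identity.

Changing one digit changes every $S_k$ by at most $dY$. By (12), it therefore changes $\tau$, and each $n_l(\tau)$, by at most $R=\lceil(dY+\gamma)/\alpha\rceil$.

Let $\tau^{(i)}$ be the value of $\tau$ when $\xi_i$ is replaced by a fixed digit of positive probability. It is independent of $\xi_i$. With $\bar y_l=y_l-\mathbb E\,y_l(\xi_1)$ we get
$$\mathbb E\sum_{i\le n_l(\tau)}\bar y_l(\xi_i)=\mathbb E\sum_{i\ge1}\bar y_l(\xi_i)\Big(\mathbf 1\{i\le n_l(\tau)\}-\mathbf 1\{i\le n_l(\tau^{(i)})\}\Big).$$
The two indicators can differ only when $|i-n_l(\tau)|\le R$. So this expectation has absolute value at most $(2R+1)Y$. Taking expectations in (11) at $k=\tau$ gives
$$\log N+O(1)=\mathbb E\,S_\tau=\sum_l(H_l-H_{l-1})\,\mathbb E\,n_l(\tau)+O(1)=s\,\mathcal L(1/N)+O(1).\qquad\square$$

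## 6. Self-similar measures with overlaps

We use two published results.

- Every self-similar measure is exact dimensional: its local dimension exists and equals its Hausdorff dimension almost everywhere [FH].
- A compactly supported Frostman measure whose local dimension is $s$ almost everywhere has $\underline D_0=\overline D_0=s$ [Z1, Theorem 2.1].

**Proof of Theorem 7.** Use the Euclidean metric, and scale so that the attractor $F$ has diameter 1. For a word $w$, let $f_w$, $r_w$ and $p_w$ be the corresponding similarity, ratio and weight, and let $w^-$ be its parent. Put $F_w=f_w(F)$ and $\nu_w=\nu\circ f_w^{-1}$, and let $r_*$ be the smallest ratio of a generator. For every finite maximal antichain $W$ of words, $\nu=\sum_{w\in W}p_w\nu_w$.

*Step 1: (UP) holds.* Given $r\le1$, use the antichain $\{w:r_w\le r/2<r_{w^-}\}$. Let $\lambda\le1/2$. Every $F_w$ that meets $B(x,\lambda r)$ lies in $B(x,r)$, and
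$$\nu_w(B(x,\lambda r))\le\sup_y\nu(B(y,2\lambda/r_*)).$$
Since $\nu$ is non-atomic and compactly supported, the right side is at most $1/2$ for some fixed $\lambda=\lambda_0$. Thus $\nu(B(x,\lambda_0r))\le\frac12\nu(B(x,r))$, and iteration gives (UP).

In particular $\nu$ is Frostman, so $s>0$ and $\inf\rho_t>0$ for every $t>0$. The two quoted results and Corollary 2(a) give
$$\lim_{t\downarrow0}\frac{\Lambda(t)}{\ln(1/t)}=\frac1s.\tag{13}$$

*Step 2: subadditivity.* We show that, for $t,u\in(0,1]$,
$$\Lambda(tu)\le\Lambda(t)+\Lambda(u)+C_*,\qquad C_*=1+\ln(33/r_*).\tag{14}$$

Let $W$ consist of the words that are minimal, in the prefix order, subject to $10r_w\le\min_{F_w}\rho_t$. Since $\inf\rho_t>0$, this is a finite maximal antichain. It does not contain the empty word, because $P(x,\mathrm e)\ge1$ and hence $\rho_t(x)\le\mathrm e$ for $x\in F$. Minimality and the Lipschitz property of $\rho_t$ give, for $w\in W$,
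$$10r_w\le\rho_t(x)\le11r_{w^-}\le11r_w/r_*\qquad(x\in F_w).$$
Consequently
$$\sum_{w\in W}p_w\ln(1/r_w)\le\Lambda(t)+\ln(11/r_*).\tag{15}$$

Let $A$ be a finite codebook, and put $A_w=\{a\in A:d(a,F_w)\le r_w\}$. For $a\in A_w$ and $x\in F_w$ we have $d(x,a)\le2r_w\le\rho_t(x)/5$, so the integrand in (1) is at least 1. Summing (1) over $a\in A$ gives
$$\sum_{w\in W}p_w\,\#A_w\le t\,\#A.\tag{16}$$

Choose $z_w\in F_w$. For $x\in F_w$, the points of $A\setminus A_w$ are farther from $x$ than $z_w$ is. Hence $d(x,A)\ge d(x,A_w\cup\{z_w\})$. Scaling and (2) give
$$\int\ln\frac1{d(x,A)}\,d\nu_w(x)\le\ln\frac1{r_w}+b_{\#A_w+1}\le\ln\frac1{r_w}+\Lambda(u)+u(\#A_w+1).$$
Multiply by $p_w$, sum over $W$, and use (15) and (16):
$$b(A)-tu\,\#A\le\Lambda(t)+\Lambda(u)+1+\ln(11/r_*).$$
Lemma 9, applied with threshold $tu$, now gives (14).

*Step 3: conclusion.* By (14), $\Lambda(t^n)\le n(\Lambda(t)+C_*)$ for $0<t<1$. Divide by $n$ and use (13) to obtain
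$$\Lambda(t)\ge s^{-1}\ln(1/t)-C_*.$$
Corollary 2(b) gives $e_N=O(N^{-1/s})$. $\square$

**Remark.** The matching lower bound can fail when there are overlaps. By the projection theorems of Marstrand and Besicovitch, almost every orthogonal projection of the natural measure on the four-corner Cantor set has dimension 1 and a Lebesgue-null compact support. Such a projection is self-similar. Its support can be covered by $o(1/r)$ intervals of length $r$, so $Ne_N\to0$. The order of the error is still given by Theorem 5, since Step 1 verifies (UP).
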